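\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\title{On the growth numbers of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the real numbers $\lambda>1$ such that a power of $\lambda$ is the spectral radius of the Coxeter transformation of a wild quiver. For almost all bi-Perron numbers of a given degree no power is needed, but there are infinitely many exceptions in degree four.
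\end{abstract}
\maketitle

\section{Introduction}
Let $Q$ be a finite connected quiver without oriented cycles, and let $A$ be the matrix whose entry $A_{vw}$ counts the arrows from $v$ to $w$. The \emph{Coxeter transformation} of $Q$ is
\[\Phi_Q=-(I-A^T)^{-1}(I-A).\]
It is a Coxeter element of the Weyl group of $Q$ and, up to inversion, it describes the Auslander--Reiten translation on the Grothendieck group of the path algebra. Its characteristic polynomial is the \emph{Coxeter polynomial}. The spectral radius $\rho(Q)$ of $\Phi_Q$ equals $1$ if $Q$ is of Dynkin or Euclidean type. Otherwise $Q$ is \emph{wild}, and $\rho(Q)>1$ is called its \emph{growth number}. It governs the exponential growth of the preprojective modules \cite{DR}, and $\log\rho(Q)$ is the algebraic and the categorical entropy of the cluster Donaldson--Thomas transformation of $Q$ \cite{IK}. We are interested in the set
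\[\Lambda=\{\rho(Q)\mid Q \mbox{ is wild}\}.\]
Equivalently, $\Lambda$ is the set of spectral radii $>1$ of Coxeter elements of simply laced Coxeter groups (Lemma \ref{lem:simple}).

A real algebraic unit $\lambda>1$ is \emph{bi-Perron} if its Galois conjugates other than $\lambda^{\pm1}$ lie in the annulus $\lambda^{-1}<|z|<\lambda$. By a theorem of Ringel \cite{Ri}, which extends work of de la Pe\~na and Takane \cite{PT}, every growth number is bi-Perron. The converse problem is the counterpart for Coxeter transformations of the problem solved by Lind for non-negative matrices \cite{Li} and posed by Fried for pseudo-Anosov maps \cite{Fr}. Not every bi-Perron number occurs, since the least element of $\Lambda$ is Lehmer's number $1.17628\ldots$ \cite{McM}. Many Salem numbers do occur \cite{MS}. Building on \cite{Pa}, Liechti and Pankau \cite{LP} showed that a bi-Perron number has a power in $\Lambda$ provided that all its conjugates are real or of modulus one. They use bipartite Coxeter transformations, which have no other eigenvalues \cite{AC}. We know of no general result for numbers with a conjugate outside $\RR\cup S^1$. Our first theorem settles the problem up to powers.

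\begin{theorem}\label{thm:stable}
A real number $\lambda>1$ has a power in $\Lambda$ if and only if it is an algebraic unit whose conjugates all satisfy $\lambda^{-1}\leq|z|\leq\lambda$. If $\lambda$ is bi-Perron, then $\lambda^k\in\Lambda$ for all sufficiently large $k$.
\end{theorem}

It follows from a statement which involves no powers and also bounds the number of vertices.

\begin{theorem}\label{thm:main}
For every $d\in\NN$ and $0<\varepsilon<1$ there are constants $\lambda_0$ and $n_{\max}$ with the following property. Let $p\in\ZZ[z]$ be monic and squarefree of degree at most $d$, with $p(0)=\pm1$. Suppose that
\begin{enumerate}
\item $p$ has a real root $\lambda\geq\lambda_0$, and
\item every root $z\neq\lambda^{\pm1}$ of $p$ satisfies $\max(|z|,|z|^{-1})\leq(1-\varepsilon)\lambda$.
\end{enumerate}
Then there is a wild quiver $Q$ with at most $n_{\max}$ vertices such that $\rho(Q)=\lambda$ and $p$ divides the Coxeter polynomial of $Q$.
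\end{theorem}

\begin{corollary}\label{cor:main}
Let $d\geq2$.
\begin{enumerate}
\item Among the bi-Perron numbers $\lambda\leq T$ of degree $d$, the proportion lying in $\Lambda$ tends to $1$ as $T\to\infty$.
\item All but finitely many Salem numbers of degree $d$ lie in $\Lambda$.
\item The eigenvalues of Coxeter transformations of quivers are exactly the algebraic units.
\end{enumerate}
\end{corollary}

Part (3) should be compared with the result for trees deduced in \cite{LP} from a theorem of Salez \cite{Sa}. One might now expect every sufficiently large bi-Perron number to be a growth number. This is false, because Ringel's theorem admits a quantitative refinement.

\begin{theorem}\label{thm:gap}
Let $Q$ be a quiver with $\rho(Q)=\lambda\geq3$. Every negative eigenvalue $-s$ of $\Phi_Q$ satisfies
\[s<\lambda^{1-1/(2\lambda)}.\]
Consequently, if $a\in\NN$ is large and $4a+9$ is not a square, then the largest root of $z^4-z^3-az^2-z+1$ is a quartic bi-Perron number which is not in $\Lambda$.
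\end{theorem}

Thus Theorem \ref{thm:main} fails for $\varepsilon=0$, even for bi-Perron numbers. We do not obtain a complete description of $\Lambda$ itself. Our $\lambda_0$ depends on the degree, and there is room between $(1-\varepsilon)\lambda$ and the bound $\lambda-\frac12\log\lambda+o(1)$ of Theorem \ref{thm:gap}.

Let us outline the proof of Theorem \ref{thm:main}. It suffices to find a quiver together with a positive eigenvector for $\lambda$. We use quivers with three layers of vertices, and first allow real multiplicities of size $\lambda^{1/3}$. The Gram matrices of the eigenvectors satisfy a \emph{linear} system with integer coefficients, so after rescaling we can move them to an integral solution. This yields three positive definite lattices. We embed each of them primitively in $\ZZ^n$, in such a way that the orthogonal complement is spanned by short vectors. The multiplicities can then be made integral by a change of size $\lambda^{2/7}$, which is too small to affect their sign.

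Treating rationality, integrality and positivity in separate steps is a technique used for Salem numbers by Pankau \cite{Pa} and, on K3 surfaces, by Brandhorst \cite{Br}. In both papers integrality is obtained by passing to a power. Here it comes from Lemma \ref{lem:embedding} and Proposition \ref{prop:integral}. Rounding a real model to a lattice goes back at least to \cite{Li}.

\section{Preliminaries}
This section contains the facts on lattices that we need. Quivers play no role in it.

\subsection{Rounding}
Vectors carry the Euclidean norm and matrices the operator norm. The unit row vectors of $\ZZ^D$ are $e_1,\dots,e_D$. To \emph{round} a vector or a matrix is to replace each entry by a nearest integer. For positive definite matrices we have \cite[Thm. X.1.1]{Bh}
\begin{equation}\label{eq:sqrt}
\|G^{1/2}-H^{1/2}\|\leq\|G-H\|^{1/2}.
\end{equation}
Rounding the coefficients with respect to a basis proves the next lemma.

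\begin{lemma}\label{lem:round}
Let $W\subseteq\RR^N$ be an affine subspace which contains an integral point and whose direction is spanned by integral vectors of norm at most $b$. Then every point of $W$ is within $Nb$ of an integral point of $W$.
\end{lemma}

\subsection{Sums of squares}
The following is an elementary substitute for the representation theorem of Hsia, Kitaoka and Kneser \cite{HKK}.

\begin{lemma}\label{lem:squares}
There is a constant $C=C(D)$ with the following property. Let $H\in\ZZ^{D\times D}$ be positive definite, with least eigenvalue $h_-$ and greatest eigenvalue $h_+$. If $h_-^2\geq Ch_+$, then $H$ is a sum of $8D^2$ matrices $s^Ts$ with row vectors $s\in\ZZ^D$.
\end{lemma}
\begin{proof}
Call a symmetric matrix dominant if each diagonal entry is at least the sum of the absolute values of the other entries in its row. A dominant matrix is a non-negative combination of the $D^2$ matrices $s^Ts$ with $s=e_a$ or $s=e_a\pm e_b$, $a<b$. The coefficients can be taken integral if the matrix is.

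Put $H_1=H-\frac12h_-I$, and let $W$ be obtained by rounding $\gamma h_-^{-1/2}H_1^{1/2}$. Then $WH_1^{-1/2}=\gamma h_-^{-1/2}(I+O(1/\gamma))$. Hence for a large constant $\gamma=\gamma(D)$ the matrix $W$ is invertible and $W^{-T}H_1W^{-1}$ is dominant. So $H_1=\sum c_s(sW)^T(sW)$, with $D^2$ coefficients $c_s\geq0$ and $|sW|^2=O(h_+/h_-)$. The integral matrix
\[H-\sum\lfloor c_s\rfloor(sW)^T(sW)=\tfrac12h_-I+O(h_+/h_-)\]
is dominant if $C$ is large. Thus $H$ is a non-negative integral combination of $2D^2$ matrices of the required form. Write each coefficient as a sum of four squares.
\end{proof}

\subsection{Embeddings}
\begin{definition}
A matrix $X\in\ZZ^{n\times D}$ is \emph{$b$-admissible} if its rows generate $\ZZ^D$ and $\ker X^T\subseteq\RR^n$ is spanned by integral vectors of norm at most $b$.
\end{definition}
The first condition says that $X$ embeds the lattice with Gram matrix $X^TX$ primitively in $\ZZ^n$. Equivalently, $X$ has an integral left inverse. The second condition concerns the orthogonal complement of the image.

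Fix integers $D,n_0\geq1$ and $K\geq2$, and put
\[\ell=1+D+2KD+8D^2,\qquad n=2\ell n_0.\]
Let $\iota\colon\RR^{n_0}\to\RR^n$ be the isometric embedding which repeats each coordinate $2\ell$ times and divides by $\sqrt{2\ell}$. In the next lemma all constants depend only on $D$, $n_0$ and $K$.

\begin{lemma}\label{lem:embedding}
Let $B$ be a sufficiently large integer. Let $G$ be a symmetric $D\times D$ matrix with even integer entries and eigenvalues in $[B^{2K},B^{3K}]$, and let $U\in\RR^{n_0\times D}$ satisfy $U^TU=I$. Then there is an $O(B)$-admissible matrix $X\in\ZZ^{n\times D}$ with
\[X^TX=G\quad\mbox{and}\quad XG^{-1/2}=\iota U+O(B^{-1/2}).\]
\end{lemma}
\begin{proof}
For a row vector $\xi$ put $|\xi|_*=|\xi G^{-1/2}|$. The rows $g_1,\dots,g_D$ of $G^{1/2}$ are orthonormal for this norm, and rounding moves a vector by $O(B^{-K})$ in it. Let $s_{j,a}$ be obtained by rounding $B^{-j}g_a$, for $1\leq j\leq2K$. Since $|g_a|\leq B^{3K/2}$, we have $s_{2K,a}=0$. Let $\mathcal D$ be the list consisting of $0$, the $e_a$ and the $s_{j,a}$. Its members satisfy $|s|_*=O(1/B)$.

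Let $U_v$ be the rows of $U$, and let $b_v$ be obtained by rounding
\[\sqrt{(1-1/B)/(2\ell)}\;U_vG^{1/2}.\]
The integral matrix
\[H=\tfrac12G-\ell\sum_vb_v^Tb_v-\sum_{s\in\mathcal D}s^Ts\]
satisfies $G^{-1/2}HG^{-1/2}=\frac1{2B}I+O(B^{-2})$. Hence $\frac1{4B}G\leq H\leq\frac1BG$, and so $h_-^2/h_+\geq B^{K-1}/16$. By Lemma \ref{lem:squares}, $H=\sum s^Ts$ for a list of $8D^2$ integral vectors, and these satisfy $|s|_*^2\leq1/B$. Appending them to $\mathcal D$ gives a list $\mathcal S$ of length $\ell$. As rows of $X$ we take the $2\ell$ vectors $b_1\pm s$ with $s\in\mathcal S$, and $2\ell$ copies of $b_v$ for each $v\geq2$. Then
\[X^TX=2\ell\sum_vb_v^Tb_v+2\sum_{s\in\mathcal S}s^Ts=G,\]
and $XG^{-1/2}=\iota U+O(B^{-1/2})$.

Every $s\in\mathcal D$ is the difference of the rows $b_1+s$ and $b_1+0$. Let $\hat s\in\ZZ^n$ be the corresponding difference of unit vectors. As $\mathcal D$ contains the $e_a$, the rows generate $\ZZ^D$. It remains to find enough short relations between the rows. First, $s_{j,a}-Bs_{j+1,a}$ is an integral vector of norm $O(B)$. Second, every row $\xi$ of $X$ has $|\xi|_*\leq1$. Expanding its coordinates with respect to the $g_a$ in base $B$, we find integers $|c_{j,a}|\leq B$ with $|\xi-\sum c_{j,a}B^{-j}g_a|=O(1)$. So $\xi-\sum c_{j,a}s_{j,a}$ is an integral vector of norm $O(B)$ as well. Expressing these vectors, and the vectors $s_{2K,a}=0$, in terms of the $e_a$ gives integral elements of $\ker X^T$ of norm $O(B)$. Let $R$ be their span. By descending induction on $j$, all $\hat s_{j,a}$ lie in the span of $R$ and the $\hat e_a$. Then so do all unit vectors of $\RR^n$. Thus $R$ has codimension at most $D$, and $R=\ker X^T$.
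\end{proof}

\subsection{Gluing}
A linear map which is integral on two such sublattices, in the following sense, can be made integral by changing it between their orthogonal complements.

\begin{lemma}\label{lem:gluing}
Let $X,X'\in\ZZ^{n\times D}$ be $b$-admissible, and let $M\in\RR^{n\times n}$ be such that $MX'$ and $X^TM$ are integral. Then there is $M'\in\ZZ^{n\times n}$ with
\[M'X'=MX',\qquad X^TM'=X^TM,\qquad\|M'-M\|\leq n^2b^2.\]
\end{lemma}
\begin{proof}
Let $Y,Y'$ be integral left inverses of $X,X'$. Then
\[MX'Y'+Y^TX^TM-Y^TX^TMX'Y'\]
is an integral solution of the two equations. The direction of the affine space of real solutions is spanned by the matrices $yy'^T$ with $y\in\ker X^T$ and $y'\in\ker X'^T$. Apply Lemma \ref{lem:round} in $\RR^{n^2}$.
\end{proof}

\section{Quivers and their Coxeter transformations}
All quivers are finite, connected and without oriented cycles. We also write $\rho(M)$ for the spectral radius of a matrix $M$. Recall that $Q$ is wild if and only if its Tits form is indefinite, that is, $\rho(A+A^T)>2$. The equation $\Phi_Qx=zx$ reads $(z+1)x=(zA^T+A)x$, or
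\begin{equation}\label{eq:eigen}
(z+1)x_v=z\sum_{u\to v}x_u+\sum_{v\to w}x_w\qquad\mbox{for all vertices }v,
\end{equation}
where the sums run over arrows. The Coxeter polynomial is $\det((z+1)I-zA^T-A)$. Transposing shows that its roots are closed under inversion.

\begin{theorem}[Ringel \cite{Ri}]\label{thm:ringel}
If $Q$ is wild, then $\rho(Q)>1$ is a simple eigenvalue of $\Phi_Q$, and all other eigenvalues have smaller modulus.
\end{theorem}

As $\Phi_Q$ is invertible over $\ZZ$, it follows that $\rho(Q)$ is bi-Perron. The next result is due to Levinger \cite{Le}. For a proof see \cite{Ba}.

\begin{theorem}\label{thm:levinger}
For a non-negative square matrix $A$, the function $t\mapsto\rho(tA^T+(1-t)A)$ is non-increasing on $[\frac12,1]$.
\end{theorem}

Together they give a criterion for recognizing the growth number.

\begin{lemma}\label{lem:criterion}
Let $\lambda>1$. The quiver $Q$ is wild with $\rho(Q)=\lambda$ if and only if \eqref{eq:eigen} has a solution for $z=\lambda$ with all $x_v>0$.
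\end{lemma}
\begin{proof}
Put $M_t=tA^T+(1-t)A$ and $r(t)=\rho(M_t)$. A real number $z\geq1$ is an eigenvalue of $\Phi_Q$ if and only if $1$ is an eigenvalue of $M_{z/(z+1)}$, and the eigenvectors are the same. Since $A$ is nilpotent, $r(1)=0$ and the polynomial $\det(I-M_t)$ is non-zero. By Perron--Frobenius it vanishes wherever $r(t)=1$. So by Theorem \ref{thm:levinger} there is at most one such $t$ in $[\frac12,1]$.

If $Q$ is wild, then $r(\frac12)>1$, and there is a unique $\mu>1$ with $r(\mu/(\mu+1))=1$. The matrix $M_{\mu/(\mu+1)}$ is irreducible, so $\mu$ has a positive eigenvector. Every real eigenvalue $z\geq1$ has $r(z/(z+1))\geq1$ and hence $z\leq\mu$. By Theorem \ref{thm:ringel}, $\mu=\rho(Q)$.

Conversely, a positive solution for $\lambda$ gives $r(\lambda/(\lambda+1))=1$. Then $r(\frac12)>1$, so $Q$ is wild, and $\lambda=\mu$.
\end{proof}

\begin{lemma}\label{lem:simple}
Every element of $\Lambda$ is the growth number of a quiver without multiple arrows.
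\end{lemma}
\begin{proof}
Label the arrows of a wild quiver by distinct elements of a finite cyclic group $C$. Replace each vertex $v$ by vertices $(v,t)$, $t\in C$, and each arrow $u\to v$ with label $c$ by the arrows $(u,t)\to(v,t+c)$. The result has no multiple arrows and no oriented cycles. A positive solution of \eqref{eq:eigen} pulls back to each of its components, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Fix $d$ and $\varepsilon$. In the proof of Theorem \ref{thm:main} implied constants depend only on these, and $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in $p$. Adjoining the inverses of the roots, we may assume that the set of roots of $p$ is closed under inversion, at the price of allowing $D=\deg p\leq2d$. Let $F\in\GL_D(\ZZ)$ be the companion matrix of $p$, so that
\[F\varphi(z)=z\varphi(z),\qquad\varphi(z)=(1,z,\dots,z^{D-1})^T,\]
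for each root $z$. Note that $\|F^{\pm1}\|\leq\lambda^{O(1)}$.

Our quivers have three layers $0,1,2$ with the same number of vertices. For $i<j$ the arrows from layer $i$ to layer $j$ are given by a square matrix $A_{ij}$, and there are no other arrows. Throughout we put $A_{ji}=A_{ij}^T$, and
\[F_{ij}=I\ \mbox{ for }i<j,\qquad F_{ij}=F\ \mbox{ for }i>j.\]
Suppose that matrices $X_0,X_1,X_2$ with $D$ columns satisfy
\begin{equation}\label{eq:block}
X_i(F+I)=\sum_{j\neq i}A_{ij}X_jF_{ij}\qquad(i=0,1,2).
\end{equation}
Then for each root $z$ of $p$ the vectors $X_i\varphi(z)$ form a solution of \eqref{eq:eigen}. Multiplying by $X_i^T$ we see that $G_i=X_i^TX_i$ and $E_{ij}=X_i^TA_{ij}X_j$ solve the linear system
\begin{equation}\label{eq:gram}
G_i(F+I)=\sum_{j\neq i}E_{ij}F_{ij},\qquad G_i^T=G_i,\qquad E_{ij}^T=E_{ji}.
\end{equation}

Over the reals, \eqref{eq:block} can be solved explicitly. We defer the computation to Section \ref{sec:model}.

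\begin{lemma}\label{lem:model}
For large $\lambda$ there are $n_0=O(1)$ and a solution $A^0_{ij}\in\RR^{n_0\times n_0}$, $X^0_i\in\RR^{n_0\times D}$ of \eqref{eq:block} with the following properties.
\begin{enumerate}
\item All entries of the $A^0_{ij}$ lie between two positive constant multiples of $\lambda^{1/3}$.
\item The matrices $G^0_i=X_i^{0T}X^0_i$ are invertible, and $\|(G^0_i)^{\pm1}\|\leq\lambda^{O(1)}$.
\item The $X^0_i$ have the same column space $V$, and $A^0_{ij}V\subseteq V$ for all $i\neq j$.
\item For each $i$ the entries of $X^0_i\varphi(\lambda)$ are positive and their ratios are $O(1)$.
\end{enumerate}
\end{lemma}

The next proposition shows that the $A_{ij}$ can be made integral as soon as the $X_i$ and the $E_{ij}$ are.

\begin{proposition}\label{prop:integral}
Let $b\geq1$, and let $A_{ij}\in\RR^{n\times n}$, $X_i\in\ZZ^{n\times D}$ solve \eqref{eq:block}. Suppose that the $X_i$ are $b$-admissible, that the $E_{ij}$ are integral, and that $\|G_i^{-1/2}\|\,\|F^{\pm1}\|\leq1$. Then there are integral matrices $A'_{ij}=A'^{T}_{ji}$ which solve \eqref{eq:block} with the same $X_i$ and satisfy $\|A'_{ij}-A_{ij}\|\leq Cb^2$, where $C$ depends only on $n$.
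\end{proposition}
\begin{proof}
Fix $i$, and let $j,k$ be the other two indices. The matrix $X_i^T(A_{ij}X_j)=E_{ij}$ is integral, and $X_i^T\colon\ZZ^n\to\ZZ^D$ is onto. Applying Lemma \ref{lem:round} to each column, we find $\Delta_{ij}$ of norm $O(b)$ such that
\begin{equation}\label{eq:delta}
X_i^T\Delta_{ij}=0\quad\mbox{and}\quad A_{ij}X_j+\Delta_{ij}\mbox{ is integral.}
\end{equation}
Define $\Delta_{ik}$ by $\Delta_{ij}F_{ij}+\Delta_{ik}F_{ik}=0$. By \eqref{eq:block},
\[(A_{ik}X_k+\Delta_{ik})F_{ik}=X_i(F+I)-(A_{ij}X_j+\Delta_{ij})F_{ij}.\]
Since $F_{ik}\in\GL_D(\ZZ)$, the conditions \eqref{eq:delta} hold for $k$ in place of $j$ too.

Having done this for each $i$, put $X_i^+=G_i^{-1}X_i^T$ and
\[M_{ij}=A_{ij}+\Delta_{ij}X_j^++(\Delta_{ji}X_i^+)^T.\]
As $\|X_i^+\|=\|G_i^{-1/2}\|$, our hypothesis gives $M_{ij}=A_{ij}+O(b)$. We have $M_{ji}=M_{ij}^T$, and $M_{ij}X_j=A_{ij}X_j+\Delta_{ij}$ by \eqref{eq:delta}. So the $M_{ij}$ solve \eqref{eq:block}, and both $M_{ij}X_j$ and $X_i^TM_{ij}$ are integral. Now apply Lemma \ref{lem:gluing} for each pair $i<j$.
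\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the solution of Lemma \ref{lem:model}, with its matrices $G^0_i$ and $E^0_{ij}$. Put
\[B=\lceil\lambda^{1/7}\rceil,\qquad U^0_i=X^0_i(G^0_i)^{-1/2},\qquad N^0_{ij}=U_i^{0T}A^0_{ij}U^0_j.\]

\emph{Step 1: integral Gram matrices.}
The system \eqref{eq:gram} has bounded size and integer coefficients of size $\lambda^{O(1)}$. By Cramer's rule its solution space is spanned by integral vectors of norm $\lambda^{O(1)}$. In view of Lemma \ref{lem:round}, we can fix a positive integer $c=O(1)$ such that every real solution is within $B^c$ of a solution with even integer entries, and such that $F^{\pm1}$ and $(G^0_i)^{\pm1}$ have norm at most $B^c$. Put $t=B^{5c}$, and choose an even solution $(G_i,E_{ij})$ with
\[\|G_i-t^2G^0_i\|\leq B^c,\qquad\|E_{ij}-t^2E^0_{ij}\|\leq B^c.\]
The eigenvalues of $G_i$ lie in $[B^{8c},B^{12c}]$. By \eqref{eq:sqrt},
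\[T_i:=t(G^0_i)^{1/2}G_i^{-1/2}=I+o(1),\]
and therefore
\[N_{ij}:=G_i^{-1/2}E_{ij}G_j^{-1/2}=T_i^TN^0_{ij}T_j+o(1)=N^0_{ij}+o(\lambda^{1/3}).\]

\emph{Step 2: embedding.}
Lemma \ref{lem:embedding}, with $K=4c$ and $U=U^0_i$, provides $n=O(1)$ and $O(B)$-admissible matrices $X_i\in\ZZ^{n\times D}$ such that
\[X_i^TX_i=G_i,\qquad U_i:=X_iG_i^{-1/2}=\iota U^0_i+o(1).\]
Put $\hat A_{ij}=\iota A^0_{ij}\iota^T$ and
\begin{equation}\label{eq:A}
A_{ij}=U_iN_{ij}U_j^T+(I-U_iU_i^T)\,\hat A_{ij}\,(I-U_jU_j^T).
\end{equation}
Then $A_{ji}=A_{ij}^T$ and $A_{ij}X_j=X_iG_i^{-1}E_{ij}$. Hence $X_i^TA_{ij}X_j=E_{ij}$, and \eqref{eq:gram} implies \eqref{eq:block}. By Lemma \ref{lem:model} (3), $\hat A_{ij}$ and its transpose preserve $\iota V$. So the right hand side of \eqref{eq:A} becomes $\hat A_{ij}$ when each $U_i$ is replaced by $\iota U^0_i$ and $N_{ij}$ by $N^0_{ij}$. It follows that
\[A_{ij}=\hat A_{ij}+o(\lambda^{1/3}).\]

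\emph{Step 3: integral multiplicities.}
Since $\|G_i^{-1/2}\|\leq B^{-4c}$, Proposition \ref{prop:integral} applies. It yields an integral solution
\[A'_{ij}=A_{ij}+O(\lambda^{2/7})=\hat A_{ij}+o(\lambda^{1/3})\]
of \eqref{eq:block}. The entries of $\hat A_{ij}$ are those of $A^0_{ij}$ divided by $2\ell=O(1)$. By Lemma \ref{lem:model} (1), all entries of $A'_{ij}$ are positive for large $\lambda$. They define a connected quiver $Q$ on $3n$ vertices without oriented cycles. As the $X_i$ have rank $D$, every root of $p$ is an eigenvalue of $\Phi_Q$. Since $p$ is squarefree, it divides the Coxeter polynomial.

\emph{Step 4: the growth number.}
Put $y_i=t(G^0_i)^{1/2}\varphi(\lambda)$. Then
\[X_i\varphi(\lambda)=U_iT_i^{-1}y_i=\iota U^0_iy_i+o(|y_i|).\]
The vector $\iota U^0_iy_i=t\,\iota X^0_i\varphi(\lambda)$ has norm $|y_i|$. By Lemma \ref{lem:model} (4), each of its entries is at least a positive constant times $|y_i|$. So $X_i\varphi(\lambda)$ is positive for large $\lambda$. By Lemma \ref{lem:criterion}, $Q$ is wild and $\rho(Q)=\lambda$.
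\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The condition is necessary because growth numbers are bi-Perron. If $\lambda$ is bi-Perron of degree $d$, then for all large $k$ the minimal polynomial of $\lambda^k$ satisfies the hypotheses of Theorem \ref{thm:main} with $\varepsilon=\frac12$.

It remains to see that a unit $\lambda>1$ with all conjugates in the closed annulus has a bi-Perron power. If a positive algebraic integer has maximal modulus among its conjugates, then each conjugate of the same modulus differs from it by a root of unity \cite{Bo}. This deals with the conjugates of modulus $\lambda$. Let $z$ be a conjugate with $z\bar z=\lambda^{-2}$, and let $\sigma$ be an automorphism of $\overline\QQ$ with $\sigma(\lambda)=z$. Then $\sigma(z)\sigma(\bar z)=z^{-2}$ has modulus $\lambda^2$, so both factors have modulus $\lambda$. Each of them is $\lambda$ times a root of unity, and hence $z\lambda$ is a root of unity. If $k$ is divisible by the orders of all these roots of unity, then $\lambda^k$ is bi-Perron.
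\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (2) holds because only finitely many Salem numbers of degree $d$ lie below a given bound. For (3), the eigenvalues of $\Phi_Q$ are units. Conversely, apply Theorem \ref{thm:main} to the minimal polynomial of a given unit multiplied by $z^2-az+1$, with $a$ large.

In (1) the case $d=2$ follows like (2). Let $d\geq3$ and $h=\lfloor d/2\rfloor$. To a monic integer polynomial $p=\sum a_kz^{d-k}$ with $a_d=\pm1$ we attach the point $\alpha\in\RR^{d-1}$ with $\alpha_k=a_k/T^{\min(k,d-k)}$. We treat the two signs of $a_d$ separately. These points form a grid of density $T^e$, where $e=\sum_k\min(k,d-k)$, whose mesh tends to zero. Minimal polynomials of bi-Perron numbers $\lambda\leq T$ give points of the box $|\alpha_k|\leq2^d$. Put
\[f_\alpha=z^h+\sum_{k=1}^h\alpha_kz^{h-k},\qquad g_\alpha=z^h+a_d\sum_{k=1}^h\alpha_{d-k}z^{h-k}.\]
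As $T\to\infty$, the $2d$ numbers $z^{\pm1}/T$ with $p(z)=0$ approach the roots of $z^{2(d-h)}f_\alpha g_\alpha$, uniformly on the box.

If $\alpha$ is near $(-\frac12,0,\dots,0)$ and $p$ is irreducible modulo $2$, then for large $T$ it is the minimal polynomial of a bi-Perron number close to $T/2$. So the number of bi-Perron numbers to be counted is at least a positive constant times $T^e$.

Let $Z_\varepsilon$ be the compact set of $\alpha$ in the box for which $z^{2(d-h)}f_\alpha g_\alpha$ has a real root $r\geq0$ of maximal modulus and a second root, counted with multiplicity, of modulus at least $(1-\varepsilon)r$. By Theorem \ref{thm:main}, apart from finitely many, the bi-Perron numbers outside $\Lambda$ give points within $o(1)$ of $Z_\varepsilon$. Their number is at most $(\operatorname{vol}Z_\varepsilon+o(1))T^e$. Since $\operatorname{vol}Z_\varepsilon\to\operatorname{vol}Z_0$ as $\varepsilon\to0$, it suffices to show that $Z_0$ is a null set. Let $\zeta_1,\dots,\zeta_{2h}$ be the roots of $f_\alpha g_\alpha$. The product of the $\zeta_i^2-\zeta_j\zeta_k$ with $i\notin\{j,k\}$ is a polynomial in $\alpha$ which vanishes on $Z_0$. It is not identically zero. Indeed, for odd $d$ the polynomials $f_\alpha$ and $g_\alpha$ are independent. For even $d$ we have $h\geq2$, and the only relation is $g_\alpha(0)=a_df_\alpha(0)$, which forces none of the factors to vanish.
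\end{proof}

\subsection{Proof of Lemma \ref{lem:model}}\label{sec:model}
We look for a solution of the form
\[A^0_{01}=A^0_{12}=\Omega,\qquad A^0_{02}=\Omega^T.\]
Suppose that $w^3=z$ and
\begin{equation}\label{eq:cube}
(w^3+1)x=(w\Omega+w^2\Omega^T)x.
\end{equation}
Then $(x,wx,w^2x)$ solves \eqref{eq:eigen}, because the equations on the three layers are \eqref{eq:cube} multiplied by $1$, $w$ and $w^2$.

\begin{proof}[Proof of Lemma \ref{lem:model}]
Choose a cube root $w(z)$ of each root $z$ of $p$, such that $w(\bar z)=\overline{w(z)}$. Put $m=w(\lambda)=\lambda^{1/3}$. Let $z_1,\dots,z_r$ represent the roots other than $\lambda^{\pm1}$ up to complex conjugation. With $w_j=w(z_j)$ put
\[\omega_j=\bar w_j+\frac1{w_j}-\frac{w_j}{\bar w_j},\qquad\mbox{so that}\qquad w_j\omega_j+w_j^2\bar\omega_j=w_j^3+1.\]
We have $|\omega_j|\leq(1-\varepsilon)^{1/3}m+2$, and $\omega_j$ is real if $z_j$ is.

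Fix $0<\delta<1$ and $N\geq3$ with $(1-\delta)\cos(\pi/N)>(1-\varepsilon)^{1/3}$, and let $C_N$ be the group of $N$-th roots of unity. For large $\lambda$ the number $\omega_j/((1-\delta)m)$ lies in the convex hull of $C_N$. Hence there is a probability measure $\mu_j$ on $C_N$ with mean $\omega_j/m$ and all weights at least $\delta/N$. Let $\Gamma=\{\pm1\}\times C_N^r$, with coordinate functions $\chi_0,\dots,\chi_r$, and put $n_0=|\Gamma|$. Let $\mu$ be the product of the uniform probability measure on $\{\pm1\}$ and the $\mu_j$. Set
\[\beta=\tfrac14\delta^{2d},\qquad a=(1+\beta^2)\frac{m^3+1}{m^2+m},\qquad b=\beta\,\frac{m^3+1}{m^2-m},\]
and define a matrix indexed by $\Gamma$ by
\[\Omega_{gh}=m\,\mu(g^{-1}h)+\frac{a-m+b\,(\chi_0(h)-\chi_0(g))}{n_0}.\]
Its entries are $O(m)$ and at least $m(\delta^{2d}-\beta^2-2\beta+o(1))/n_0$. This proves (1).

By orthogonality of characters, $\Omega\chi_j=\omega_j\chi_j$ and $\Omega^T\chi_j=\bar\omega_j\chi_j$ for $j\geq1$, while
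\[\Omega\mathbf1=a\mathbf1-b\chi_0,\qquad\Omega\chi_0=b\mathbf1,\qquad\Omega^T\mathbf1=a\mathbf1+b\chi_0,\qquad\Omega^T\chi_0=-b\mathbf1.\]
Consequently \eqref{eq:cube} holds for $w=w(z)$ and $x=x(z)$, where
\[x(\lambda^{\pm1})=\mathbf1\pm\beta\chi_0,\qquad x(z_j)=\begin{cases}\chi_j&\mbox{if }z_j\notin\RR,\\ \operatorname{Re}\chi_j&\mbox{if }z_j\in\RR,\end{cases}\qquad x(\bar z_j)=\overline{x(z_j)}.\]
Define $X^0_i$ by $X^0_i\varphi(z)=w(z)^ix(z)$ for all roots $z$. These matrices are real and solve \eqref{eq:block}. The span of the $x(z)$ is invariant under $\Omega$ and $\Omega^T$, which gives (3), and (4) is clear.

Finally, the $x(z)$ are linearly independent, and for given $d$ and $\varepsilon$ there are only finitely many possibilities for this family of vectors. The Vandermonde matrix with columns $\varphi(z)$ has entries of size at most $\lambda^{D-1}$, and the square of its determinant is a non-zero integer. So this matrix and its inverse have norm at most $\lambda^{O(1)}$. As $|w(z)|^{\pm1}\leq m$, we obtain (2).
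\end{proof}

\section{Proof of Theorem \ref{thm:gap}}
Let $\rho(Q)=\lambda\geq3$, and let $x$ be a positive solution of \eqref{eq:eigen} for $z=\lambda$. Suppose for a contradiction that $y\neq0$ is a solution for $z=-s$ with $s\geq\lambda^{1-1/(2\lambda)}$. Then $s\geq3^{5/6}>2.4$, and $s<\lambda$ by Theorem \ref{thm:ringel}. Write $s=\lambda^\kappa$ and $\nu=\kappa/(1-\kappa)$, so that
\begin{equation}\label{eq:nu}
\nu\geq2\lambda-1,\qquad(\lambda/s)^\nu=s.
\end{equation}
We first eliminate the pendant trees by the usual continued fractions, as in \cite{MS,Sa}. Then we split $x$ and $y$ into incoming and outgoing amplitudes, as in the scattering approach to graph spectra \cite{Sm}, and compare them by a maximum principle.

\subsection{Pendant trees}
Delete vertices of valency one, one at a time, as long as possible. What is left is a subquiver $C$ which is either a single vertex or has all valencies at least two. The parent of a deleted vertex $w$ is its only neighbor at the moment of deletion. Define recursively
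\[\sigma_w(z)=\frac{z}{z+1-\sum_u\sigma_u(z)},\]
where $u$ runs over the children of $w$. Let $(f,z)$ be $(x,\lambda)$ or $(y,-s)$. By induction the denominators do not vanish, and $w$ contributes the term $\sigma_w(z)f_v$ to the equation \eqref{eq:eigen} at its parent $v$, whichever way the arrow points. Indeed, for $z=\lambda$ the denominators are positive because $x$ is, and for $z=-s$ they are at most $1-s$. Moreover
\[\sigma_w(\lambda)\geq\frac{\lambda}{\lambda+1},\qquad0<\sigma_w(-s)\leq\frac{s}{s-1}.\]
In particular $y$ does not vanish identically on $C$. If $C$ were a single vertex $v$, we would get $(1-s-\sum_w\sigma_w(-s))y_v=0$, which is impossible.

For $v\in C$ let $d_v\geq2$ be its valency in $C$ and $k_v+2$ its valency in $Q$. Put $\eta_v(z)=d_v-2+\sum_w\sigma_w(z)$, where $w$ runs over the children of $v$. Then $\eta_v=0$ if $k_v=0$, and in general
\begin{equation}\label{eq:eta}
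\eta_v(\lambda)\geq\frac{k_v\lambda}{\lambda+1},\qquad0\leq\eta_v(-s)\leq\frac{k_vs}{s-1}.
\end{equation}

\subsection{Amplitudes}
A \emph{half-edge} $h$ at $v$ is an arrow of $C$ together with one of its ends $v$. The opposite half-edge is $\bar h$. We will use twice that
\begin{itemize}
\item[($*$)] there is no non-empty set $S$ of half-edges such that, for each $h\in S$, the vertex $v$ of $\bar h$ has $k_v=0$ and the half-edge at $v$ other than $\bar h$ belongs to $S$.
\end{itemize}
For otherwise we could walk forever without backtracking through vertices of valency two. Then $Q$ would be a cycle, and a cycle is not wild.

For a half-edge $h$ at $v$ let $f[h]$ be its contribution to the right hand side of \eqref{eq:eigen} at $v$. Thus $f[h]=zf_u$ for an arrow $u\to v$, and $f[h]=f_w$ for an arrow $v\to w$. Put
\[\inc_h(f)=\frac{f[h]-f_v}{z-1},\qquad\out_h(f)=f_v-\inc_h(f).\]
Directly from the definitions,
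\begin{equation}\label{eq:transport}
\out_h(f)=\begin{cases}\inc_{\bar h}(f)&\mbox{if $h$ is at the tail of its arrow,}\\ z\,\inc_{\bar h}(f)&\mbox{if $h$ is at the head,}\end{cases}
\end{equation}
and the equation at $v$ becomes
\begin{equation}\label{eq:vertex}
(z-1-\eta_v(z))f_v=(z-1)\sum_{h\text{ at }v}\inc_h(f).
\end{equation}

\begin{lemma}\label{lem:amplitudes}
All $\inc_h(x)$ and $\out_h(x)$ are positive.
\end{lemma}
\begin{proof}
For $h$ at $v$ put $q_h=x[h]/x_v>0$. Then $q_hq_{\bar h}=\lambda$. Let $q$ be the minimum of the $q_h$, and let $S$ be the set where it is attained. For $h\in S$ there is a second half-edge at the vertex $v$ of $\bar h$, so \eqref{eq:eigen} at $v$ gives $\lambda/q+q\leq\lambda+1$. Hence $q\geq1$. If $q=1$, then equality holds, so that $k_v=0$ and the second half-edge is in $S$. This contradicts ($*$). Thus $q>1$, which means that all $\inc_h(x)$ are positive. Now use \eqref{eq:transport}.
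\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix $v\in C$ and write $k=k_v$. By \eqref{eq:vertex} and Lemma \ref{lem:amplitudes}, $\eta_v(\lambda)<\lambda-1$. Put
\[T=\frac{\lambda-1}{\lambda-1-\eta_v(\lambda)},\quad R=T-1,\qquad t=\frac{s+1}{s+1+\eta_v(-s)},\quad r=1-t.\]
For $h$ at $v$, equation \eqref{eq:vertex} gives
\[\out_h(x)=T\sum_{g\neq h}\inc_g(x)+R\,\inc_h(x),\qquad\out_h(y)=t\sum_{g\neq h}\inc_g(y)-r\,\inc_h(y),\]
where $g$ runs over the other half-edges at $v$. It also shows that the amplitudes $\inc_h(y)$ do not vanish throughout $C$. Rescale $y$ so that the maximum of $|\inc_h(y)|/\inc_h(x)^\kappa$ over all half-edges is $1$, and let $S$ be the set where it is attained.

Suppose that $k\geq1$. By H\"older's inequality,
\[|\out_h(y)|\leq t\sum_{g\neq h}\inc_g(x)^\kappa+r\,\inc_h(x)^\kappa\leq\Theta^{1-\kappa}\,\out_h(x)^\kappa,\]
where
\[\Theta=(d_v-1)\,t\,(t/T)^\nu+r\,(r/R)^\nu.\]
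We claim that $\Theta<1$. The first summand is at most $(k+1)T^{-\nu}$. By \eqref{eq:eta},
\[r\leq\frac{k}{s-s^{-1}},\qquad R=\frac{\eta_v(\lambda)\,T}{\lambda-1}\geq\frac{kT}{\lambda-\lambda^{-1}}.\]
The derivative of $\log(u-u^{-1})$ with respect to $\log u$ is $(u^2+1)/(u^2-1)$, which decreases for $u>1$. With \eqref{eq:nu} we get
\[\left(\frac{\lambda-\lambda^{-1}}{s-s^{-1}}\right)^\nu\leq s^{(s^2+1)/(s^2-1)}.\]
As $s>2.4$, the second summand of $\Theta$ is at most
\[k\,\frac{s^2}{s^2-1}\,s^{2/(s^2-1)}\,T^{-\nu}\leq2k\,T^{-\nu}.\]
Finally, \eqref{eq:nu}, \eqref{eq:eta} and $\lambda\geq3$ give
\[T^{-\nu}\leq\exp\left(-\frac{\nu\,\eta_v(\lambda)}{\lambda-1}\right)\leq\exp(-3k/2).\]
Hence $\Theta\leq(3k+1)\exp(-3k/2)<1$, as claimed.

Now let $h\in S$. Since $s=\lambda^\kappa$, it follows from \eqref{eq:transport} that $|\out_{\bar h}(y)|=\out_{\bar h}(x)^\kappa$. By the claim, the vertex of $\bar h$ has $k=0$. There $\out_{\bar h}=\inc_g$ for both $x$ and $y$, where $g$ is the other half-edge. So $g\in S$. This contradicts ($*$) and proves the inequality of Theorem \ref{thm:gap}.

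For the second assertion note that
\[z^{-2}(z^4-z^3-az^2-z+1)=\theta^2-\theta-(a+2),\qquad\theta=z+z^{-1}.\]
For large $a$ the roots of the quartic are therefore $\lambda^{\pm1}$ and $-s^{\pm1}$, where $\lambda,s>1$ and $s+s^{-1}=\lambda+\lambda^{-1}-1$. In particular $\lambda-2<s<\lambda$, so $\lambda$ is bi-Perron. The quartic has no rational root. A quadratic factor over $\ZZ$ vanishing at $\lambda$ would have constant term $\pm1$, hence roots $\lambda^{\pm1}$, and then $4a+9$ would be a square. So the quartic is irreducible, and $-s$ is an eigenvalue of every integral matrix with eigenvalue $\lambda$. But $\lambda^{1-1/(2\lambda)}<\lambda-2<s$ for large $a$. Hence $\lambda\notin\Lambda$.
\end{proof}

\end{document}
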